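\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fu{\mathfrak u}
\newcommand\D{\mathcal D}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\htt}{ht}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[The Height Criterion for Spherical Nilpotent Orbits]
{A Short Proof of the Height Criterion for Spherical Nilpotent Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field
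whose characteristic is zero or good for $G$. By theorems of D.I.~Panyushev
in characteristic zero and of R.~Fowler and G.~R\"ohrle in positive
characteristic, the spherical nilpotent orbits in $\Lie G$ are exactly those
of height at most $3$. We give a short proof which treats all root systems and
all these characteristics at once. It rests on elementary properties of roots
and on the finiteness of the number of Borel orbits in a spherical variety.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{s:intro}

Throughout, $k$ is an algebraically closed field of characteristic
$p \geqslant 0$ and $G$ is a connected reductive group over $k$ with Lie
algebra $\fg$. Restrictions on $p$ are stated where they are needed, and we
count $p = 0$ as good for $G$.

An irreducible $G$-variety is called \emph{spherical} if it contains a dense
orbit of a Borel subgroup of $G$. A nilpotent element $e \in \fg$ determines,
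in good characteristic, a $\ZZ$-grading of $\fg$ up to conjugacy, and the top
degree of this grading is the \emph{height} of $e$
(Definition \ref{d:height}). Our purpose is to give a short proof that
\emph{in good characteristic $G \cdot e$ is spherical precisely when the
height of $e$ is at most $3$} (Theorem \ref{t:main}).

For $p = 0$ this criterion was found by D.I.~Panyushev \cite{Pa1}, who treated
height $3$ by going through the list of orbits. He later removed the use of
that list \cite{Pa3} by means of generic stabilizers, Vinberg's theory of
periodic gradings, and a structure theorem for symplectic representations
without invariants; this argument is also in characteristic zero. The theorem
in good positive characteristic is due to R.~Fowler and G.~R\"ohrle \cite{FR}.
Their proof draws on Kempf--Rousseau theory and on the classifications of
nilpotent orbits and of spherical Levi subgroups. It settles height $3$ by
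explicit calculations for the orthogonal groups and by computer for the
exceptional groups. In good odd characteristic G.~Carnovale \cite{Ca} obtained
the same list of orbits without a computer, type by type, from
characterizations of spherical conjugacy classes by Bruhat cells. We also
mention the theorem of F.~Knop and G.~R\"ohrle \cite[\S 3]{KR} that sphericity
of subgroups is invariant under deformation. To apply it here one would need
flat families of centralizers as well as the theorem for $p = 0$.

The proof below needs none of these tools and does not distinguish between
Dynkin types. Beyond textbook material it uses one general theorem, that a
spherical variety has finitely many Borel orbits. The existence and conjugacy
of associated cocharacters enter only because they are needed to define the
height.

Here is an outline. Section \ref{s:prelim} fixes notation and states the facts
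we quote. In Subsections \ref{sub:two}--\ref{sub:suff} we consider a grading
of $\fg$ with top degree at most $3$ and show, for every $p$, that the
elements of degree $2$ have spherical orbits. The classical cascade
construction gives orthogonal roots $\beta_1, \ldots, \beta_r$ of degree $2$,
and a convexity argument reduces us to the grading defined by
$\sum \beta_i^\vee$. The main point is Lemma \ref{l:pairs}: the involution
$-s_{\beta_1} \cdots s_{\beta_r}$ groups the roots of degree $3$ in pairs, and
the difference of each pair is a root orthogonal to the $\beta_i$ and to all
the other pairs. A dense Borel orbit can then be written down.

The converse is proved in Subsection \ref{sub:nec}. If $G \cdot e$ is
spherical and $e$ is distinguished in the Lie algebra of a Levi subgroup $H$,
then a dimension count shows that a maximal unipotent subgroup of $H$ fixes
$e$. This forces $H$ to have type $A_1 \times \cdots \times A_1$, and Bessel's
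inequality bounds the height by $3$. In Section \ref{s:compl} we read off the
known normal form for spherical nilpotent orbits and observe that it survives
for many bad primes.

Our general references are \cite{Bor} and \cite{Sp} for algebraic groups,
\cite{Bou} for root systems, and \cite{Ja} for nilpotent orbits.

\section{Preliminaries}
\label{s:prelim}

\subsection{Notation}
\label{sub:not}
For an algebraic group $H$ we write $H^\circ$, $\D H$ and $R_u(H)$ for the
identity component, the derived subgroup and the unipotent radical, $Y(H)$ for
the set of cocharacters, and $C_H(x)$ for the stabilizer of a point $x$ under
an action of $H$. The action of $G$ on $\fg$ is always the adjoint one.

Given a maximal torus $T$ of $G$, let $\Psi \subseteq E = X(T) \otimes \RR$ be
the root system. Choose an inner product $(\ ,\ )$ on $E$ invariant under the
Weyl group, with norm $|\cdot|$, and use it to view $Y(T)$ as a lattice in
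$E$. Thus $\langle \alpha, \beta^\vee \rangle = 2(\alpha,\beta)/|\beta|^2$ for
$\alpha, \beta \in \Psi$. A root $\alpha$ gives rise to a reflection
$s_\alpha$, a root subgroup $U_\alpha = \{u_\alpha(c) \mid c \in k\}$ and a
root vector $e_\alpha = du_\alpha(1)$; we normalize these as in a Chevalley
basis. We order $E$ lexicographically with respect to some basis. The roots
$\alpha > 0$ then belong to a Borel subgroup $B$ containing $T$.

Each $\lambda \in Y(G)$ grades $\fg$ by the subspaces
\[
\fg(i,\lambda) = \{x \in \fg \mid \Ad(\lambda(t))x = t^i x
\text{ for all } t \in k^*\}.
\]
Let $\htt(\lambda)$ be the least $d \geqslant 0$ such that
$\fg(i,\lambda) = 0$ for all $i > d$. When $\lambda \in Y(T)$ is understood,
we write $\fg(i)$ for $\fg(i,\lambda)$, call $\langle \alpha,\lambda \rangle$
the \emph{degree} of $\alpha$, and let $\Psi(i)$ be the set of roots of degree
$i$. All roots have degree between $-\htt(\lambda)$ and $\htt(\lambda)$. The
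parabolic subgroup $P_\lambda$, whose roots are those of degree $\geqslant 0$,
stabilizes $\bigoplus_{i \geqslant 2} \fg(i)$, and its Levi subgroup
$L = C_G(\lambda(k^*))$ stabilizes each $\fg(i)$. We put $B_L = B \cap L$, a
Borel subgroup of $L$, and $U_L = R_u(B_L)$, $\fu_L = \Lie U_L$.

\subsection{Roots and Root Vectors}
\label{sub:roots}
We use the following standard facts about non-proportional roots $\alpha$ and
$\beta$.
\begin{itemize}
\item[(R1)] If $(\alpha,\beta) < 0$, then $\alpha + \beta \in \Psi$. If
$(\alpha,\beta) > 0$, then $\alpha - \beta \in \Psi$ and
$2(\alpha,\beta) = \max\{|\alpha|^2, |\beta|^2\}$.
\item[(R2)] If $\beta + \alpha \notin \Psi$, then $U_\alpha$ fixes $e_\beta$
and $[e_\alpha,e_\beta] = 0$.
\item[(R3)] If $\beta + \alpha \in \Psi$, then
$[e_\alpha,e_\beta] = \pm(q+1)e_{\beta+\alpha}$, where $q$ is the largest
integer with $\beta - q\alpha \in \Psi$; here $q = 0$ if
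$\beta - \alpha \notin \Psi$. If in addition $\beta + 2\alpha \notin \Psi$,
then $u_\alpha(c) \cdot e_\beta = e_\beta + c[e_\alpha,e_\beta]$.
\end{itemize}
The number $q+1$ is at most $3$, and if it is not $1$, then it is a bad prime
for $G$. So
\begin{equation}
\label{e:good}
\text{if $p$ is good for $G$ and } \alpha, \beta, \alpha + \beta \in \Psi,
\text{ then } [e_\alpha,e_\beta] \neq 0.
\end{equation}

\subsection{Spherical Varieties}
\label{sub:sph}
We call $e \in \fg$ \emph{spherical} if $G \cdot e$ is a spherical
$G$-variety. The next theorem was proved by M.~Brion \cite{Br} and
\'E.B.~Vinberg \cite{Vi} for $p = 0$, and holds for every $p$ by F.~Knop
\cite[Cor.~2.6]{Kn}.

\begin{thm}
\label{t:finite}
If a Borel subgroup of $G$ has a dense orbit in an irreducible $G$-variety
$X$, then it has finitely many orbits in $X$.
\end{thm}

In particular, each $G$-orbit in a spherical variety is itself spherical.

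\subsection{Associated Cocharacters}
\label{sub:assoc}
Let $H$ be a Levi subgroup of a parabolic subgroup of $G$; equivalently,
$H = C_G(S)$ for a torus $S$. A nilpotent element $e \in \Lie H$ is
\emph{distinguished} in $\Lie H$ if all tori of $C_H(e)$ are central in $H$.

\begin{defn}
\label{d:height}
Let $e \in \fg$ be nilpotent. One says that $\lambda \in Y(G)$ is
\emph{associated} to $e$ if $e \in \fg(2,\lambda)$ and
$\lambda(k^*) \leqslant \D H$ for some Levi subgroup $H$ in whose Lie algebra
$e$ is distinguished. For $p$ good, the \emph{height} of $e$ is
$\htt(e) := \htt(\lambda)$, with $\lambda$ associated to $e$.
\end{defn}

The height is well defined because, for $p$ good, cocharacters associated to
$e$ exist and any two are conjugate under $C_G(e)$, \cite[Lem.~5.3]{Ja}.

\section{The Classification by Height}
\label{s:class}

In Subsections \ref{sub:two}--\ref{sub:suff} the characteristic is arbitrary.

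\subsection{Roots of Degree Two}
\label{sub:two}

\begin{lem}
\label{l:cascade}
Let $\lambda \in Y(T)$ with $\htt(\lambda) \leqslant 3$. There are pairwise
orthogonal roots $\beta_1, \ldots, \beta_r \in \Psi(2)$, $r \geqslant 0$, such
that the $B_L$-orbit of $x = \sum_i e_{\beta_i}$ is dense in $\fg(2)$.
\end{lem}

\begin{proof}
For as long as possible, let $\beta_i$ be the smallest root in $\Psi(2)$ which
is orthogonal to $\beta_1, \ldots, \beta_{i-1}$. This yields
$\beta_1 < \cdots < \beta_r$. Let $V$ be the span of the $e_{\beta_i}$.

Let $\beta \in \Psi(2)$ be none of the $\beta_i$. Since the process has
stopped, there is a least $i$ with $(\beta,\beta_i) \neq 0$, and
$\beta > \beta_i$ by the choice of $\beta_i$. As $\Psi(4)$ is empty, (R1)
shows that $\alpha = \beta - \beta_i$ is a root. It is positive, has degree
$0$, and is orthogonal to $\beta_1, \ldots, \beta_{i-1}$. For $j \leqslant i$
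the minimality of $\beta_j$ therefore gives $\beta_j - \alpha \notin \Psi$.
For $j = i$ this yields $[e_\alpha,e_{\beta_i}] = \pm e_\beta$, by (R3). For
$j < i$ it yields $\beta_j + \alpha = s_\alpha(\beta_j - \alpha) \notin \Psi$.
Finally, for $j > i$ we have $\beta_j + \alpha > \beta$. Hence
\[
[e_\alpha,x] \in \pm e_\beta +
\sum_{\beta' \in \Psi(2),\ \beta' > \beta} k e_{\beta'}.
\]
By descending induction on $\beta$ we get $\fg(2) = [\fu_L,x] + V$. So the
action map $U_L \times V \to \fg(2)$ has surjective differential at $(1,x)$
and is dominant. The $\beta_i$ are linearly independent, so $T \cdot x$ is
dense in $V$. Thus $U_L T \cdot x$ is dense in $\fg(2)$.
\end{proof}

\begin{rem}
The choice of the $\beta_i$ is the cascade construction of Harish-Chandra and
Kostant, cf.\ \cite{Ko}, and Lemma \ref{l:cascade} is essentially known from
the theory of abelian unipotent radicals, cf.\ \cite{MRS}, \cite{RRS}. Dense
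$B_L$-orbits in $\fg(2)$ are also obtained in \cite[Prop.~3.2]{Pa1} and
\cite[\S 2.8]{FR}.
\end{rem}

\subsection{Roots of Degree Three}
\label{sub:three}
In this subsection $\beta_1, \ldots, \beta_r$ are pairwise orthogonal roots
such that $\lambda = \sum_i \beta_i^\vee$ satisfies
$\htt(\lambda) \leqslant 3$. Then $\beta_i \in \Psi(2)$, and we again put
$x = \sum_i e_{\beta_i}$. We have
\begin{equation}
\label{e:01}
\langle \alpha,\gamma^\vee \rangle \in \{0,1\} \quad \text{for all }
\alpha \in \Psi(1) \cup \Psi(2) \text{ and } \gamma \in \Psi(3),
\end{equation}
because the degree
$\langle \alpha,\lambda \rangle - 3\langle \alpha,\gamma^\vee \rangle$ of the
root $s_\gamma\alpha$ lies between $-3$ and $3$.

The element $w = s_{\beta_1} \cdots s_{\beta_r}$ satisfies $w^2 = 1$,
$w\beta_i = -\beta_i$ and $w\lambda = -\lambda$. Therefore
\[
\gamma \mapsto \gamma^* := -w\gamma
\]
is an involution of $\Psi(3)$, with $|\gamma^*| = |\gamma|$ and
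$(\gamma^*,\beta_i) = (\gamma,\beta_i)$ for all $i$.

\begin{lem}
\label{l:pairs}
Let $\gamma \in \Psi(3)$ and put $\delta = \gamma^* - \gamma$.
\begin{itemize}
\item[(i)] $\delta \in \Psi(0)$, with $\langle \gamma,\delta^\vee \rangle = -1$
and $\langle \gamma^*,\delta^\vee \rangle = 1$.
\item[(ii)] $(\beta_i,\delta) = 0$ and $\beta_i + \delta \notin \Psi$ for all
$i$.
\item[(iii)] $(\eta,\delta) = 0$ for all
$\eta \in \Psi(3) \setminus \{\gamma,\gamma^*\}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $n_i = \langle \gamma,\beta_i^\vee \rangle$. Then
\[
\gamma + \gamma^* = \sum_i n_i\beta_i \quad \text{and} \quad
\sum_i n_i = \langle \gamma,\lambda \rangle = 3.
\]
By \eqref{e:01} we have $n_i \geqslant 0$, and
$\langle \beta_i,\gamma^\vee \rangle = 1$ whenever $n_i \neq 0$.

(i). Pairing $\gamma + \gamma^*$ with $\gamma^\vee$ gives
$2 + \langle \gamma^*,\gamma^\vee \rangle = 3$. So $\gamma$ and $\gamma^*$ are
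roots of equal length at an angle of $60^\circ$. Their difference
$\delta = s_\gamma\gamma^*$ is a root of the same length, and (i) follows.

(ii). We have seen that $(\gamma^*,\beta_i) = (\gamma,\beta_i)$. Let
$m = \langle \beta_i,\gamma^\vee \rangle =
\langle \beta_i,(\gamma^*)^\vee \rangle$. The pairings of $\beta_i + \delta$
with $\gamma^\vee$ and $(\gamma^*)^\vee$ are $m-1$ and $m+1$, which cannot
both lie in $\{0,1\}$. As $\beta_i + \delta$ has degree $2$, it is not a root,
by \eqref{e:01}.

(iii). Both $(\gamma,\eta)$ and $(\gamma^*,\eta)$ are non-negative, by (R1),
since $\Psi(6)$ is empty. If both vanish, we are done. Otherwise
$(\gamma + \gamma^*,\eta) > 0$, so there is an $i$ with $n_i > 0$ and
$(\beta_i,\eta) > 0$. By (R1), $\gamma - \beta_i$ and $\gamma^* - \beta_i$ lie
in $\Psi(1)$, so their inner products with $\eta$ are non-negative, by
\eqref{e:01}. Hence $(\gamma,\eta)$ and $(\gamma^*,\eta)$ are both positive.
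By (R1) each of them equals $\frac12 \max\{|\gamma|^2,|\eta|^2\}$.
\end{proof}

\begin{cor}
\label{c:dense}
The group $B_L$ has a dense orbit in $\fg(2) \oplus \fg(3)$, provided
$B_L \cdot x$ is dense in $\fg(2)$.
\end{cor}

\begin{proof}
By Lemma \ref{l:pairs}(i), $\fg(3)$ is the direct sum of the planes
$ke_\gamma \oplus ke_{\gamma^*}$, where $\gamma$ runs through
$\Gamma = \{\gamma \in \Psi(3) \mid \gamma < \gamma^*\}$. Let
$\gamma \in \Gamma$ and $\delta = \gamma^* - \gamma$, and consider the
subgroup $U_\delta\,\delta^\vee(k^*)$ of $B_L$. It fixes $x$, by Lemma
\ref{l:pairs}(ii) and (R2). By parts (i) and (iii) of that lemma,
$\delta^\vee$ takes only the values $0, \pm 1$ on $\Psi(3)$. So
$\gamma - \delta$ is not a root, and neither is $\eta + \delta$ for any
$\eta \in \Psi(3) \setminus \{\gamma\}$. By (R2) and (R3), our subgroup thus
fixes the other planes pointwise, while the vectors
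\[
u_\delta(c)\,\delta^\vee(t) \cdot e_\gamma =
t^{-1}(e_\gamma \pm c\,e_{\gamma^*}) \qquad (c \in k,\ t \in k^*)
\]
are dense in $ke_\gamma \oplus ke_{\gamma^*}$.

Letting $\gamma$ vary, we see that $z = \sum_{\gamma \in \Gamma} e_\gamma$ has
a dense $C_{B_L}(x)$-orbit in $\fg(3)$. So the closure of $B_L \cdot (x+z)$
contains $x + \fg(3)$. It then contains $B_L \cdot x + \fg(3)$, which is dense
in $\fg(2) \oplus \fg(3)$.
\end{proof}

\begin{rem}
For $p = 0$, Panyushev's proof in \cite[\S 3]{Pa3} ends by decomposing
$\fg(3)$ into natural modules for distinct $\mathrm{SL}_2$-factors of a
generic stabilizer. Lemma \ref{l:pairs} obtains such a decomposition directly
from the root system. The Weyl group element of an $\mathrm{SL}_2$ attached to
a spherical orbit, which is our $w$, is used in \cite{CFG} to construct an
involution of $L$.
\end{rem}

\subsection{Orbits of Height at Most Three}
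\label{sub:suff}

\begin{prop}
\label{p:suff}
If $e \in \fg(2,\lambda)$ for some $\lambda \in Y(G)$ with
$\htt(\lambda) \leqslant 3$, then $e$ is spherical.
\end{prop}

\begin{proof}
Choose $T$ containing $\lambda(k^*)$. The set
\[
\Lambda = \{\mu \in Y(T) \mid \htt(\mu) \leqslant 3 \text{ and }
e \in \overline{G \cdot \fg(2,\mu)}\}
\]
is a non-empty subset of a lattice. Replace $\lambda$ by an element of
$\Lambda$ of least norm, and take $\beta_1, \ldots, \beta_r$ and $x$ as in
Lemma \ref{l:cascade}. Put $\mu = \sum_i \beta_i^\vee$ and
$w = s_{\beta_1} \cdots s_{\beta_r}$. Since
$\langle \beta_i,\lambda \rangle = 2$ for all $i$, we have
$w\lambda = \lambda - 2\mu$, that is,
\[
\mu = \tfrac12 \bigl(\lambda + (-w\lambda)\bigr).
\]
As $-w$ permutes $\Psi$, this shows that $\htt(\mu) \leqslant 3$. Moreover,
$x \in \fg(2,\mu)$ and $\fg(2,\lambda) \subseteq \overline{G \cdot x}$. Hence
$\mu \in \Lambda$, and so $|\mu| \geqslant |\lambda| = |{-w\lambda}|$. The
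midpoint of two distinct vectors of equal norm has smaller norm, so
$\lambda = -w\lambda = \mu$.

Corollary \ref{c:dense} now applies and gives an element $y$ with a dense
$B_L$-orbit in $A = \fg(2) \oplus \fg(3)$. Let $N = R_u(P_{-\lambda})$. Then
$NB_L$ is a Borel subgroup of $G$, and the closure of $NB_L \cdot y$ contains
$N \cdot A = NP_\lambda \cdot A$. Since $NP_\lambda$ is dense in $G$, this
closure is $\overline{G \cdot A}$. So $\overline{G \cdot A}$ is a spherical
$G$-variety. It contains $e$, which is therefore spherical by Theorem
\ref{t:finite}.
\end{proof}

\begin{rem}
Testing sphericity by the action of $B_L$ on
$\bigoplus_{i \geqslant 2}\fg(i)$ is an idea of Panyushev \cite[\S 4.2]{Pa2},
and it is also the starting point of \cite{FR}. The last paragraph of the
proof is the easy half of that test.
\end{rem}

\subsection{The Height of a Spherical Orbit}
\label{sub:nec}
We begin with a property of root systems.

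\begin{lem}
\label{l:bessel}
Let $\alpha_1, \ldots, \alpha_t$ be pairwise orthogonal roots whose span
contains no roots other than the $\pm\alpha_i$. Then
$\lambda = \sum_i \alpha_i^\vee$ satisfies $\htt(\lambda) \leqslant 3$.
\end{lem}

\begin{proof}
The roots $\pm\alpha_i$ have degree $\pm 2$. Any other root $\gamma$ lies
outside the span of the $\alpha_i$, so Bessel's inequality is strict for
$\gamma$. The integers $\langle \gamma,\alpha_i^\vee \rangle$ and
$\langle \alpha_i,\gamma^\vee \rangle$ are both zero or have the same sign.
Hence
\[
\langle \gamma,\lambda \rangle \leqslant
\sum_i \langle \gamma,\alpha_i^\vee \rangle \langle \alpha_i,\gamma^\vee \rangle
= 4 \sum_i \frac{(\gamma,\alpha_i)^2}{|\gamma|^2\,|\alpha_i|^2} < 4.
\qedhere
\]
\end{proof}

For the rest of this subsection let $e \in \fg$ be nilpotent and spherical,
let $S$ be a maximal torus of $C_G(e)$, and put $H = C_G(S)$. The Lie algebra
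$\fh$ of the Levi subgroup $H$ is the fixed space of $S$ in $\fg$, so
$e \in \fh$. A torus of $C_H(e)$ commutes with $S$ and hence lies in $S$, by
maximality. In particular, $e$ is distinguished in $\fh$.

\begin{lem}
\label{l:fixed}
There is a Borel subgroup $B_H$ of $H$ such that $R_u(B_H)$ fixes $e$.
\end{lem}

\begin{proof}
The connected group $C = C_H(e)^\circ$ has the central maximal torus $S$. So
$C = S \times C_u$ with $C_u$ connected and unipotent, \cite[\S 12.1]{Bor}.
Let $B_H$ be a Borel subgroup of $H$ containing $C$; then
$C_u \leqslant R_u(B_H)$.

Let $Q$ be a parabolic subgroup of $G$ with Levi subgroup $H$. By Theorem
\ref{t:finite}, the Borel subgroup $B_H R_u(Q)$ of $G$ has finitely many
orbits in $Q \cdot e \subseteq G \cdot e$. The differential of the projection
$Q \to H$ maps $Q \cdot e$ onto $H \cdot e$ and maps each of these orbits onto
a $B_H$-orbit. So $B_H$ has finitely many orbits in $H \cdot e$. As $S$ acts
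trivially on $\fh$, we obtain
\[
\dim H - \dim S - \dim C_u = \dim H \cdot e \leqslant \dim B_H - \dim S.
\]
Thus $\dim C_u \geqslant \dim H - \dim B_H = \dim R_u(B_H)$, and
$C_u = R_u(B_H)$.
\end{proof}

Take for $T$ a maximal torus of this $B_H$. It contains $S$ and is a maximal
torus of $G$. Let $\Psi_H \subseteq \Psi$ be the root system of $H$, which
consists of the roots that are trivial on $S$, and let $\Psi_H^+$ be the set
of roots of $B_H$.

\begin{prop}
\label{p:nec}
Suppose that $p$ is good for $G$. Then $\Psi_H^+$ consists of pairwise
orthogonal roots $\alpha_1, \ldots, \alpha_t$, $t \geqslant 0$, and
$e = \sum_i c_i e_{\alpha_i}$ with all $c_i \in k^*$. The cocharacter
$\lambda = \sum_i \alpha_i^\vee$ is associated to $e$, and
$\htt(\lambda) \leqslant 3$.
\end{prop}

\begin{proof}
Write $e = h + \sum_{i=1}^t c_i e_{\alpha_i}$ with $h \in \Lie T$, distinct
roots $\alpha_i \in \Psi_H$ and $c_i \in k^*$. The fixed space of $R_u(B_H)$
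in $\fh$ is $T$-stable and contains $e$, so it contains each $e_{\alpha_i}$.
Hence each $\alpha_i$ is dominant for $B_H$ and so lies in $\Psi_H^+$. Now $h$
is the image of the nilpotent element $e \in \Lie B_H$ under the differential
of the projection $B_H \to T$, so $h = 0$.

For $\beta \in \Psi_H^+$ we have $[e_\beta,e_{\alpha_i}] = 0$, so
$\alpha_i + \beta \notin \Psi$, by \eqref{e:good}. Thus each $\alpha_i$ is the
highest root of an irreducible component of $\Psi_H$. In particular, the
$\alpha_i$ lie in distinct components and are pairwise orthogonal.

The subtorus $(\bigcap_i \ker \alpha_i)^\circ$ of $T$ contains $S$ and fixes
$e$, so it equals $S$. Therefore $\Psi_H$ is the set of all roots of $G$ in
the span of the $\alpha_i$. It has rank $t$ and at least $t$ components,
whence $\Psi_H = \{\pm\alpha_1, \ldots, \pm\alpha_t\}$. Lemma \ref{l:bessel}
gives $\htt(\lambda) \leqslant 3$. Finally, $e \in \fg(2,\lambda)$ and
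$\lambda(k^*) \leqslant \D H$, so $\lambda$ is associated to $e$.
\end{proof}

\begin{rem}
The characterization of spherical nilpotent orbits by the type of $H$ is due
to Panyushev \cite{Pa2} for $p = 0$. In \cite[\S 4.2]{FR} it is deduced in
good characteristic from the height criterion, whereas we argue in the
opposite direction. The dimension count in Lemma \ref{l:fixed} is the one
behind the formula for the complexity of a distinguished orbit,
\cite[Cor.~2.4]{Pa1}, \cite[\S 4.1]{FR}.
\end{rem}

\subsection{The Height Criterion}
\label{sub:main}
We can now prove the theorem of Panyushev and Fowler--R\"ohrle.

\begin{thm}
\label{t:main}
Let $G$ be a connected reductive group over an algebraically closed field
whose characteristic is zero or a good prime for $G$, and let $e \in \fg$ be
nilpotent. Then $G \cdot e$ is spherical if and only if
$\htt(e) \leqslant 3$.
\end{thm}

\begin{proof}
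If $\htt(e) \leqslant 3$, apply Proposition \ref{p:suff} to a cocharacter
associated to $e$. If $e$ is spherical, Proposition \ref{p:nec} provides a
cocharacter $\lambda$ associated to $e$ with $\htt(\lambda) \leqslant 3$.
\end{proof}

\section{Consequences and Complements}
\label{s:compl}

\subsection{A Normal Form}
\label{sub:normal}
The proof also yields the normal form of \cite[Thm.~3.4]{Pa2} and
\cite[\S 4.2]{FR}, which is condition (ii) below.

\begin{cor}
\label{c:normal}
Suppose that $p$ is good for $G$. For $e \in \fg$ nilpotent, the following
conditions are equivalent.
\begin{itemize}
\item[(i)] $e$ is spherical.
\item[(ii)] $e$ is conjugate to $e_{\alpha_1} + \cdots + e_{\alpha_t}$ for
some pairwise orthogonal simple roots $\alpha_1, \ldots, \alpha_t$,
$t \geqslant 0$.
\item[(iii)] $e \in \fg(2,\lambda)$ for some $\lambda \in Y(G)$ with
$\htt(\lambda) \leqslant 3$.
\end{itemize}
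\end{cor}

\begin{proof}
The roots $\alpha_i$ in Proposition \ref{p:nec} are simple for the Borel
subgroup $B_H R_u(Q)$ from the proof of Lemma \ref{l:fixed}, and conjugation
by $T$ makes all $c_i$ equal to $1$. So (i) implies (ii). Pairwise orthogonal
simple roots satisfy the hypothesis of Lemma \ref{l:bessel}, so (ii) implies
(iii). Proposition \ref{p:suff} says that (iii) implies (i).
\end{proof}

\subsection{Bad Primes}
\label{sub:bad}
The conditions in Corollary \ref{c:normal} do not mention associated
cocharacters, so they make sense for all $p$.

\begin{cor}
\label{c:bad}
Suppose that $p \neq 2$ if the Dynkin diagram of $G$ has a double bond, and
that $p \neq 3$ if it has a triple bond. Then the three conditions of
Corollary \ref{c:normal} are equivalent. In particular, they are equivalent
for simply laced groups in every characteristic.
\end{cor}

\begin{proof}
The proof of Corollary \ref{c:normal} uses the hypothesis on $p$ just once,
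in Proposition \ref{p:nec}, to see that a root $\alpha \in \Psi_H$ with
$e_\alpha$ fixed by $R_u(B_H)$ is the highest root of its component. By (R3),
the conclusion of \eqref{e:good} still holds within each component of
$\Psi_H$, unless $p = 2$ and the component has type $G_2$. In that case let
$a$ and $b$ be its short and long simple roots. The only dominant root besides
the highest one is $2a+b$, and it is excluded because
$[e_a,e_{2a+b}] = \pm 3e_{3a+b} \neq 0$.
\end{proof}

\begin{rem}
Some restriction on $p$ is necessary: by the examples in \cite[\S 4.5]{FR},
(i) does not imply (ii) for $B_2$ with $p = 2$ or for $G_2$ with $p = 3$. The
spherical unipotent classes of the group $G$ in bad characteristic were
determined by M.~Costantini \cite{Co}.
\end{rem}

\end{document}
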